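\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\def\QQ{\mathbb Q}\def\ZZ{\mathbb Z}\def\FF{\mathbb F}
\def\EE{\mathbb E}\def\DD{\mathbb D}
\def\Ac{\mathcal A}\def\Fc{\mathcal F}\def\Kc{\mathcal K}
\def\Oc{\mathcal O}\def\Rc{\mathcal R}\def\Sch{\mathfrak S}
\def\Uc{\overline{\mathcal U}}\def\Vc{\overline{\mathcal V}}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}
\title[A $p$-Schubert calculus]{A $p$-Schubert Calculus for the E-O Stratification on the Moduli of Abelian Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

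\begin{abstract}
We determine how the cycle classes of the Ekedahl--Oort strata multiply. These classes are the leading terms of interpolation polynomials whose nodes come from the periodic orbits of $x\mapsto px-\sgn(x)$. For every genus and every prime $p$ we deduce the push-down of each stratum of the flag space, a Pieri formula with explicit positive coefficients, and a formula for all structure constants. We also prove a product formula for the index of the lattice spanned by the E-O classes in each degree of the tautological ring. This sharpens the theorem of Ekedahl and van der Geer on these classes and solves two problems that they posed.
\end{abstract}
\maketitle

\section{Introduction}

In characteristic $p$ the moduli space $\Ac_g$ of principally polarized abelian varieties is divided into $2^g$ E-O strata by the isomorphism type of the $p$-torsion \cite{O}. Ekedahl and van der Geer computed the classes of the closed strata $\Vc_\nu$ on a toroidal compactification $\tilde\Ac_g$. They obtained them from strata $\Uc_w$ on a flag space $\pi\colon\tilde\Fc_g\to\tilde\Ac_g$, indexed by the Weyl group $W_g$ of $\Sp_{2g}$. Their conclusion \cite[Thm.\ 13.1]{EG} is that the $[\Vc_\nu]$ are polynomials in $p$ and in the Chern classes $\lambda_i$ of the Hodge bundle, and that they become the Schubert classes of the Lagrangian Grassmannian at $p=0$. Hence they form a basis of the tautological ring once all polynomials in $p$ with constant term $1$ are inverted. Moreover each $\pi_*[\Uc_w]$ is zero or a multiple of a single class $[\Vc_{\tau(w)}]$.

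Two problems are raised in the introduction of \cite{EG}. One is to find a $p$-Schubert calculus, in particular to describe the products of the $[\Vc_\nu]$. The other is to understand the push-downs $\pi_*[\Uc_w]$. Since then Wedhorn and Ziegler \cite{WZ}, building on \cite{Bro}, have extended the computation of the classes to Shimura varieties of Hodge type. The Hasse invariants of Boxer \cite{Bo} and of Goldring and Koskivirta \cite{GK} show that $\lambda_1[\Vc_\nu]$ is a positive combination of classes of boundary strata. Cooper and Goldring \cite{CG} expanded tautological classes in terms of strata for Hilbert modular varieties and in some other cases. For $\Ac_g$ in general we know of no earlier formula for the products or for the multipliers in the push-downs. We solve both problems for all $g$ and $p$, and we replace the basis statement by an exact determinant.

The idea is to add a constant term to the relation between the Chern roots of the Hodge flag and those of the conjugate flag. This deforms the tautological ring into the ring of functions on $2^g$ points, one for each stratum. The coordinates of these points are the Kraft words of the $p$-torsion, read as expansions in base $p$ with digits $\pm1$. Our first result (Theorem \ref{interp}) is that $[\Vc_\nu]$ is the leading term of the interpolation polynomial which takes an explicit value at the point $\nu$ and vanishes at the points of all other strata of at least the same dimension.

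The push-downs follow from this. The cycles of a permutation attached to $w$ spell out an E-O type $\kappa(w)$, and Theorem \ref{push} says that
\[
\pi_*[\Uc_w]=\begin{cases}p^{n(w)}\gamma(\kappa(w))\,[\Vc_{\kappa(w)}]&\text{if }\ell(w)=\dim\Vc_{\kappa(w)},\\0&\text{otherwise.}\end{cases}
\]
Here $\gamma$ is the flag count of \cite{EG} and $n(w)$ is a sum over the inversions of $w$. We also find the image of every $\Uc_w$, which turns out not to depend on $p$.

Next we obtain a Pieri formula $\lambda_1[\Vc_\nu]=\sum m(\nu,\mu)[\Vc_\mu]$, in which $\mu$ arises by cutting and regluing the words of $\nu$ (Theorem \ref{pieri}). It leads to the whole multiplication table (Theorem \ref{mult}): the product of $[\Vc_\nu]$ with any tautological class is a sum of divided differences along chains of strata. Structure constants can be negative already for $g=3$, so no rule for them can be free of signs.

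Our last result (Theorem \ref{det}) is a product formula for the determinant of the E-O classes of each codimension. Its factors are those occurring in the orders of the finite linear and unitary groups attached to the larger strata. It shows that for $g\ge2$ the classes form a basis over a localisation of $\ZZ[p]$ if and only if $\prod_{i=1}^g(p^{2i}-1)$ is invertible there.

Several ingredients come from elsewhere. The description of $p$-torsion by cyclic words is due to Kraft \cite{K}, and its translation into permutations is a symmetric version of the bijection of Gessel and Reutenauer \cite{GR}. Characterising Schubert classes by vanishing, and recovering products from an equivariant Chevalley formula, are methods of \cite{Ok,MS,KT}; see \cite{GT} for sums over chains. The weight $\psi$ in our Pieri formula is the one underlying the Hasse invariants of \cite{Bo,GK}. The images of the $\Uc_w$, as sets, can also be studied by He's partial conjugation \cite{He}. The induction in Section \ref{sec:det} is an algebraic version of that of B\'edard and Lusztig \cite{L}, which is used for zip data in \cite{PWZ}.

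\smallskip\noindent\emph{Conventions.} Either $p$ is a prime and $K=\QQ$, or $p$ is an indeterminate and $K=\QQ(p)$, ordered by the behaviour at $+\infty$. In the second case the classes are those of the $p$-tautological rings of \cite{EG}. We put $N=g(g+1)/2$ and write $e_k$ for the elementary symmetric functions. Numbers of statements in \cite{EG} refer to the arXiv version.

\section{Combinatorics}

\subsection{Words and types}
Let $I=\{1,\dots,2g\}$ and $\bar\imath=2g+1-i$. Put $\epsilon(i)=1$ for $i\le g$ and $\epsilon(i)=-1$ for $i>g$. The group $W_g$ consists of the permutations of $I$ commuting with $i\mapsto\bar\imath$, and $S_g$ is the subgroup preserving $\epsilon$. An element is \emph{final} if it is increasing on both halves of $I$. The $2^g$ final elements are the minimal elements of the cosets $wS_g$. Let $z\in W_g$ be the involution $z(i)=i+\epsilon(i)g$.

A \emph{word} is a purely periodic sequence $s=(s_0,s_1,\dots)$ of signs. Its \emph{value} is $\langle s\rangle=\sum_k s_kp^{-k-1}\in K$.

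\begin{lemma}\label{value}
The value of $s$ has sign $s_0$, and it is strictly increasing for the lexicographic order on words.
\end{lemma}
\begin{proof}
If $s'$ is the shift of $s$, then $p\langle s\rangle=s_0+\langle s'\rangle$. We have $|\langle s'\rangle|<1$ unless $s'$ is constant, and in that case $s$ is constant too. This proves the first claim. The second follows by removing the common beginning of two words.
\end{proof}

\begin{definition}
A \emph{type} is a multiset of $2g$ words which is invariant under shift and under negation.
\end{definition}

The words of a type $\nu$ fall into orbits $O$ under these two operations. Let $r_O$ be the multiplicity of the words of $O$ and write $\#O=2n$. If $O$ consists of two shift orbits, put $q_O=p^n$ and let $\gamma_O$ be the number of complete flags in $\FF_{p^n}^{r_O}$. If it is a single shift orbit, put $q_O=-p^n$ and let $\gamma_O$ be the number of self-dual complete flags in the unitary space $\FF_{p^{2n}}^{r_O}$. We set $\gamma(\nu)=\prod_O\gamma_O$.

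For $w\in W_g$ put $\theta=w^{-1}z$. The \emph{future} of $i\in I$ is the word $(\epsilon(i),\epsilon(\theta i),\dots)$ and its \emph{past} is the word $(\epsilon(\theta^{-1}i),\epsilon(\theta^{-2}i),\dots)$. By periodicity each determines the other. The futures form a type $\kappa(w)$. A \emph{block} is the set of all indices with a given future. Let $\chi_i=\chi_i(w)$ and $\psi_i=\psi_i(w)$ be the values of the future and the past of $i$. Then
\begin{equation}\label{rec}
\chi_{\theta i}=p\chi_i-\epsilon(i),\qquad p\psi_{\theta i}=\psi_i+\epsilon(i).
\end{equation}
We view $\chi$ and $\psi$ as points of the $g$-dimensional space with coordinates $x_i=-x_{\bar\imath}$. Define affine functions $y_j$ on this space by
\begin{equation}\label{sub}
y_{z(i)}=px_i-\epsilon(i).
\end{equation}
By \eqref{rec}, $\chi(w)$ solves the equations $y_{w(i)}=x_i$ ($i\in I$). It is the only solution, because $1-p\theta$ is invertible.

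\subsection{Tight elements}
The roots are the forms $\alpha_{ij}=x_i-x_j=\alpha_{\bar\jmath\bar\imath}$ with $i\ne j$, and $W_g$ acts on them through the indices. Call $\alpha_{ij}$ \emph{positive} if $i<j$ and \emph{compact} if $\epsilon(i)=\epsilon(j)$. A root $\alpha$ is an \emph{inversion} of $w$ if $\alpha$ and $w\alpha$ have opposite signs. The length $\ell(w)$ is the number of positive inversions.

The $N$ positive non-compact roots are the $\beta=x_i+x_j$ with $i\le j\le g$. By Lemma \ref{value} they satisfy $\beta(\chi)>0$ and $\beta(\psi)\ne0$. Call $\beta$ \emph{tangent} if $\beta(\psi)>0$ and \emph{normal} otherwise. The following quantities depend only on $\nu=\kappa(w)$:
\begin{gather*}
d(\nu)=\#\{\text{tangent roots}\},\qquad c(\nu)=N-d(\nu),\\
h(\nu)=\chi_1+\dots+\chi_g,\qquad \eu(\nu)=\prod_{\beta\text{ normal}}(-\beta(\chi))\ne0 .
\end{gather*}
We call $w$ \emph{tight} if $\ell(w)=d(\kappa(w))$. If $\alpha_{ij}(\chi)\ne0$, let $k(\alpha_{ij})$ be the length of the common beginning of the futures of $i$ and $j$. It is the least $k\ge0$ for which $\theta^k\alpha_{ij}$ is non-compact.

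\begin{lemma}\label{tight}
i) We have $\ell(w)\ge d(\kappa(w))$ for all $w$. A final element is tight, and its positive inversions are its tangent roots.

ii) Let $w$ be tight. Then no inversion vanishes at $\chi$, and $\theta$ is increasing on each block. If $n(w)$ is the sum of $k(\alpha)$ over the positive inversions $\alpha$, then
\[
\prod_{\substack{\alpha>0,\ w\alpha>0\\ \alpha(\chi)\ne0}}(-\alpha(\chi))
=p^{n(w)}\eu(\kappa(w))\prod_{\substack{\alpha>0\text{ compact}\\ \alpha(\chi)\ne0}}(-\alpha(\chi)).
\]
\end{lemma}
\begin{proof}
For a positive non-compact root $\beta$ let $n\ge0$ be minimal with $\theta^{-n-1}\beta$ non-compact. Call $\beta,\theta^{-1}\beta,\dots,\theta^{-n}\beta$ the \emph{run} of $\beta$. The runs and their negatives partition the roots not vanishing at $\chi$. By Lemma \ref{value}, $\beta$ is tangent exactly when $\theta^{-n-1}\beta$ is positive.

We have $w=z\theta^{-1}$, and $z$ keeps the sign of compact roots and reverses that of the others. So the inversions in the run correspond to the changes of sign in
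\[
+=\sgn\beta,\quad\sgn\theta^{-1}\beta,\quad\dots,\quad\sgn\theta^{-n}\beta,\quad-\sgn\theta^{-n-1}\beta .
\]
Their number is odd if $\beta$ is tangent and even if $\beta$ is normal. This gives the inequality. Equality holds exactly when each tangent run contains one inversion and these are, up to sign, the only inversions. A final element has no compact inversion, and the rest of i) follows.

Let $w$ be tight. The roots vanishing at $\chi$ are compact, are permuted by $\theta$, and are not inversions. Hence $\theta$ keeps their signs, so it is increasing on blocks. Now compare the two products run by run. A normal run contributes $-\beta(\chi)$ to their quotient. In a tangent run the inversion $\alpha=\theta^{-k}\beta$ is positive and $k=k(\alpha)$. This run contributes $\beta(\chi)/\alpha(\chi)$, which is $p^k$ by \eqref{rec}.
\end{proof}

\subsection{Final elements}
For every $w$, with $\psi=\psi(w)$, we have the identity of affine functions
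\begin{equation}\label{hasse}
\sum_{i\le g}\psi_i\,(y_{w(i)}-x_i)=x_1+\dots+x_g-h(\kappa(w)).
\end{equation}
Indeed, the linear part on the left is $\frac12\sum_{i\in I}(p\psi_{\theta i}-\psi_i)x_i$, which agrees with that on the right by \eqref{rec}, and both sides vanish at $\chi(w)$.

\begin{lemma}\label{final}
i) Distinct final elements have distinct types.

ii) If $w$ is final and $u<w$ in the Bruhat order, then $h(\kappa(u))<h(\kappa(w))$.
\end{lemma}
\begin{proof}
Let $w$ be final. We claim that $b_j=\psi_{w^{-1}(j)}$ is non-decreasing in $j$. Suppose $w(i)<w(j)$. If $w(i)\le g<w(j)$, the pasts of $i$ and $j$ begin with $-$ and $+$. Otherwise $i'=\theta^{-1}i$ and $j'=\theta^{-1}j$ lie in the same half of $I$ and $i'<j'$. The two pasts then begin with the same sign and $w(i')<w(j')$, so we can repeat the argument. The claim follows from Lemma \ref{value}.

Thus $\kappa(w)$ determines the sequence $(b_j)$. As $b_j$ determines $\epsilon(w^{-1}j)$, it also determines $w$. This proves i).

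For ii) evaluate \eqref{hasse} at $\chi(u)$, where $y_{u(i)}=x_i$. We get
\[
h(\kappa(u))-h(\kappa(w))=\sum_{i\le g}(b_{u(i)}-b_{w(i)})\,\chi_i(u).
\]
For $i\le g$ we have $\chi_i(u)>0$, and $u(i)\le\max_{j\le i}w(j)=w(i)$ by \cite[Lemma 2.1]{EG}. So no term is positive. If all were zero, $w^{-1}u$ would preserve $\epsilon$, contradicting the minimality of $w$ in $wS_g$.
\end{proof}

\section{The Flag Space}

On $\tilde\Fc_g$ the de Rham bundle carries two symplectic flags, the Hodge flag $\EE_\bullet$ and the conjugate flag $\DD_\bullet$. If $\ell_i=c_1(\EE_i/\EE_{i-1})$, then the graded piece of $\DD_\bullet$ with index $z(i)$ has class $p\ell_i$. The stratum $\Uc_w$ has dimension $\ell(w)$ and is given by
\[
\dim(\EE_i\cap\DD_j)\ge\#\{a\le i: w(a)\le j\}.
\]
Writing $x_i$ for $\ell_i$ and $\lambda_k=e_k(x_1,\dots,x_g)$, the tautological rings of $\tilde\Fc_g$ and $\tilde\Ac_g$ over $K$ are the quotients of $K[x]$ and $K[\lambda]$ by the regular sequence $e_k(x_1^2,\dots,x_g^2)$, $1\le k\le g$ \cite[\S13]{EG}. The square-free monomials in the $\lambda_k$ are a basis of the second ring. The Gysin map is
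\begin{equation}\label{gysin}
\pi_*f=\sum_{\sigma\in S_g}\sigma(f/\delta),\qquad\delta=\prod_{i<j\le g}(x_j-x_i).
\end{equation}

Take for the moment the $y_j=-y_{\bar\jmath}$ as independent variables and put
\[
A=K[x,y]/(e_k(x_1^2,\dots,x_g^2)-e_k(y_1^2,\dots,y_g^2))_{1\le k\le g}.
\]
This is the equivariant Chow ring of the variety of pairs of symplectic flags. Let $\Sch_w\in A$ be the class, of degree $g^2-\ell(w)$, defined by the rank conditions above. We use the following standard facts (see \cite{KK} and \cite[\S6]{Bri}).

\begin{enumerate}
\item[(S1)] The ring $A$ is reduced, and its spectrum is the union of the graphs $\Gamma_u=\{y_{u(i)}=x_i\}$, $u\in W_g$.
\item[(S2)] The class $\Sch_w$ vanishes on $\Gamma_u$ unless $u\le w$. On $\Gamma_w$ it equals $\prod_{\alpha>0,\,w\alpha>0}(-\alpha)$.
\item[(S3)] (Chevalley's formula.) For $a\in K^g$ we have
\[
\sum_{i\le g}a_i(y_{w(i)}-x_i)\cdot\Sch_w=\sum_{\alpha>0,\ \ell(ws_\alpha)=\ell(w)-1}\langle a,\alpha^\vee\rangle\,\Sch_{ws_\alpha}.
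\]
Here $\langle a,\alpha^\vee\rangle$ is $a_i\pm a_j$ for $\alpha=x_i\pm x_j$ with $i<j\le g$, and $a_i$ for $\alpha=2x_i$.
\end{enumerate}

By \cite[Thm.\ 12.1]{EG}, $[\Uc_w]$ is obtained from $\Sch_w$ by putting $y_{z(i)}=px_i$. For final $w$ we have, by \cite[Lemma 4.6, Cor.\ 8.4]{EG},
\begin{equation}\label{EGpush}
\pi_*[\Uc_w]=\gamma(\kappa(w))\,[\Vc_w].
\end{equation}
In \cite{EG} this degree is the same product of flag counts as our $\gamma$, formed with the graded pieces of the canonical flag in place of the blocks. The two agree. Indeed, the standard Dieudonn\'e module of $w$ has a basis $(v_i)$ with $Fv_i=\pm v_{\theta i}$ for $i>g$ and $Vv_{\theta i}=\pm v_i$ for $i\le g$, the other images being zero. Applying $F$ and $V^{-1}$ repeatedly separates the $v_i$ exactly according to their pasts.

\section{The Cycle Classes}

\subsection{A deformation of the tautological ring}
We now substitute \eqref{sub} instead of $y_{z(i)}=px_i$. Let $J$ be the ideal generated by
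\[
e_k(x_1^2,\dots,x_g^2)-e_k\bigl((px_1-1)^2,\dots,(px_g-1)^2\bigr),\qquad 1\le k\le g,
\]
in $K[x]$ or in $K[\lambda]$, and put $\Rc=K[\lambda]/J$. Let $\Rc_{\le c}$ be the image of the polynomials of degree at most $c$, where $\deg\lambda_k=k$. The leading forms of the generators are $(1-p^{2k})e_k(x_1^2,\dots,x_g^2)$ and form a regular sequence. So the associated graded ring of $\Rc$ is the tautological ring. In particular $\dim\Rc=2^g$, and the square-free monomials of degree at most $c$ are a basis of $\Rc_{\le c}$.

For a type $\nu$ and $f\in K[\lambda]$, let $f(\nu)$ be obtained by taking for $x_1,\dots,x_g$ the values of the $g$ words of $\nu$ that begin with $+$.

\begin{proposition}
The map $\kappa$ is a bijection from final elements to types, and evaluation identifies $\Rc$ with the ring of $K$-valued functions on the set of types.
\end{proposition}
\begin{proof}
Shift invariance of a type says that the multisets $\{\pm x_i\}$ and $\{\pm(px_i-1)\}$ agree. So each type gives a point of $\operatorname{Spec}\Rc$, and these points are distinct by Lemma \ref{value}. The final elements already give $2^g=\dim\Rc$ types by Lemma \ref{final}.
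\end{proof}

From now on we identify final elements with their types. Then $\Vc_\nu$ has dimension $d(\nu)$ and codimension $c(\nu)$, and $h(\nu)=\lambda_1(\nu)$.

The substitution \eqref{sub} maps $A$ to $K[x]/J$, and \eqref{gysin} induces an $\Rc$-linear map $K[x]/J\to\Rc$. Let $G_w\in\Rc$ be the image of $\Sch_w$. It lies in $\Rc_{\le N-\ell(w)}$, and its class in degree $N-\ell(w)$ is $\pi_*[\Uc_w]$.

\begin{proposition}\label{local}
i) We have $G_w(\mu)=0$ unless $\mu=\kappa(u)$ for some $u\le w$.

ii) If $w$ is tight and $\nu=\kappa(w)$, then $G_w(\nu)=p^{n(w)}\gamma(\nu)\eu(\nu)$.
\end{proposition}
\begin{proof}
Let $\xi$ run over the $S_g$-orbit of $\chi(\mu)$ and let $S_\xi\subset S_g$ be its stabiliser. If $f$ is regular at $\xi$, then so is $\sum_{\sigma\in S_\xi}\sigma(f/\delta)$. Let $\pi_\xi(f)$ be its value at $\xi$. Grouping the terms of \eqref{gysin} into cosets gives $(\pi_*f)(\mu)=\sum_\xi\pi_\xi(f)$. The generators of $J$ are symmetric and vanish at $\xi$, so $\pi_\xi(f)$ depends only on the image of $f$ in the local ring of $K[x]/J$ at $\xi$.

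The point $(\xi,y(\xi))$ lies on $\Gamma_u$ exactly when $\xi=\chi(u)$. If this holds for no $u\le w$, then $\Sch_w$ is zero in the local ring of $A$ at that point, by (S1) and (S2). This proves i).

Let $w$ be tight. By Lemma \ref{tight}, no $u<w$ has type $\nu$. So only $\xi=\chi(w)$ contributes to $G_w(\nu)$, and $\Sch_w$ vanishes on all graphs through $(\xi,y(\xi))$ other than $\Gamma_w$. Write $i\prec j$ if $i<j\le g$ and $i,j$ lie in the same block. Put
\[
f_1=\prod_{i\prec j}(y_{w(j)}-x_i),\qquad \delta_1=\prod_{i\prec j}(x_j-x_i),\qquad
f_2=\prod_{\substack{\alpha>0,\ w\alpha>0\\ \alpha(\xi)\ne0}}(-\alpha).
\]
If $\chi(u)=\xi$, then $\sigma=u^{-1}w$ preserves each block, and $y_{w(j)}=x_{\sigma(j)}$ on $\Gamma_u$. For $u\ne w$ some $j$ has $\sigma(j)\prec j$, so $f_1$ vanishes on $\Gamma_u$. On $\Gamma_w$ we have $f_1f_2=\Sch_w$, by (S2) and because no inversion vanishes at $\xi$. Hence $\Sch_w=f_1f_2$ in the local ring of $A$.

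In the coordinates $t_i=x_i-\xi_i$ the substitution \eqref{sub} turns $f_1$ into the form $\prod_{i\prec j}(pt_{\theta^{-1}j}-t_i)$, which has the same degree as $\delta_1$. Therefore
\[
G_w(\nu)=\frac{f_2(\xi)}{(\delta/\delta_1)(\xi)}\cdot\sum_{\sigma\in S_\xi}\sigma(f_1/\delta_1).
\]
The first factor is $p^{n(w)}\eu(\nu)$ by Lemma \ref{tight}.

It remains to show that the second factor is $\gamma(\nu)$. Both are polynomials in $p$, so we may assume that $p$ is prime. For each block $b$ take the space $\overline\FF_p^{\,b}$, and regard the spaces of $b$ and $\bar b$ as dual. Let $Y$ be the variety of families of complete flags in these spaces, with dual flags for $b$ and $\bar b$. Let $t_i$, for $i\in b$ in increasing order, be the first Chern classes of the graded pieces. By the Gysin formula the second factor is $\int_Yf_1$.

Frobenius, followed by the permutation $\theta$ of the coordinates, defines an endomorphism $\varphi$ of $Y$. Since $\theta$ is increasing on blocks, $\varphi^*t_j=pt_{\theta^{-1}j}$. The diagonal of $Y\times Y$ has class $\prod_{i\prec j}(1\otimes t_j-t_i\otimes1)$ \cite{F}. It meets the graph of $\varphi$ transversally because $d\varphi=0$. So $\int_Yf_1$ is the number of fixed points of $\varphi$, and each orbit $O$ contributes the factor $\gamma_O$ to that number.
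\end{proof}

\subsection{Interpolation}

\begin{theorem}\label{interp}
i) Evaluation maps $\Rc_{\le c}$ isomorphically onto the space of functions on the types $\mu$ with $c(\mu)\le c$.

ii) For a type $\nu$ let $P_\nu$ be the unique linear combination of square-free monomials in $\lambda_1,\dots,\lambda_g$ of degree at most $c(\nu)$ such that
\[
P_\nu(\nu)=\eu(\nu),\qquad P_\nu(\mu)=0\quad\text{for }\mu\ne\nu\text{ with }c(\mu)\le c(\nu).
\]
Then the part of $P_\nu$ of degree $c(\nu)$ is $[\Vc_\nu]$.

iii) If $\mu\ne\nu$ and $h(\mu)\ge h(\nu)$, then $P_\nu(\mu)=0$.
\end{theorem}
\begin{proof}
If $u<\nu$, then $d(\kappa(u))\le\ell(u)<d(\nu)$, and $n(\nu)=0$ because the inversions of $\nu$ are non-compact. So by Proposition \ref{local} the element $G_\nu/\gamma(\nu)$ of $\Rc_{\le c(\nu)}$ has the values listed in ii). By triangularity the map in i) is surjective. Its source and target have the same dimension, since the $[\Vc_\nu]$ are a basis of the tautological ring. This proves i) and shows that $P_\nu=G_\nu/\gamma(\nu)$. Now ii) follows from \eqref{EGpush}, and iii) from Proposition \ref{local} and Lemma \ref{final}.
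\end{proof}

For example, the non-ordinary locus has $P_\nu=(p-1)\lambda_1-g$.

\subsection{The push-downs}

\begin{theorem}\label{push}
Let $w\in W_g$ and $\nu=\kappa(w)$. If $w$ is not tight, then $G_w=0$ and $\pi_*[\Uc_w]=0$. If $w$ is tight, then
\[
G_w=p^{n(w)}\gamma(\nu)P_\nu,\qquad\pi_*[\Uc_w]=p^{n(w)}\gamma(\nu)[\Vc_\nu].
\]
\end{theorem}
\begin{proof}
By Theorem \ref{interp}, $G_w$ is determined by its values at the types $\mu$ with $d(\mu)\ge\ell(w)$. If such a value is non-zero, then $\mu=\kappa(u)$ with $u\le w$, and $\ell(w)\le d(\mu)\le\ell(u)$. So $u=w$ and $w$ is tight. The value is then given by Proposition \ref{local}.
\end{proof}

Thus $\tau(w)=\kappa(w)$ for tight $w$, and $\tau(w)=0$ otherwise. For a prime $p$, the image of any $\Uc_w$ is a closed stratum $\Vc_{\tau_p(w)}$, and the fibres over its open stratum are all isomorphic \cite[Prop.\ 9.6]{EG}.

\begin{corollary}
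For every prime $p$ we have $\tau_p(w)=\kappa(u)$, where $u$ is any tight element of maximal length with $u\le w$. In particular $\tau_p$ does not depend on $p$.
\end{corollary}
\begin{proof}
If $u\le w$ is tight, then $\pi(\Uc_u)=\Vc_{\kappa(u)}$ by the theorem and the independence of the classes. So $\Vc_{\kappa(u)}\subseteq\Vc_{\tau_p(w)}$, and it is enough to find one such $u$ giving equality. Let $L$ be a relatively ample combination of the $\ell_i$ and put $k=\ell(w)-d(\tau_p(w))$. Then $\pi_*(L^k[\Uc_w])$ is a positive multiple of $[\Vc_{\tau_p(w)}]$. As $1-p\theta$ is always invertible, (S3) expresses $L^k[\Uc_w]$ in terms of the $[\Uc_u]$ with $u\le w$. Now apply the theorem.
\end{proof}

\section{Pieri formulas}

\subsection{Multiplication by $\lambda_1$}
Let $\nu$ be final and let $\beta=x_i+x_j$ be a tangent root. Replacing $\nu$ by $\nu s_\beta$ replaces $\theta$ by $s_\beta\theta$. So $\kappa(\nu s_\beta)$ is obtained by cutting the cyclic words in front of the letters $i$ and $\bar\jmath$ and rejoining the ends crosswise, and doing the same at $j$ and $\bar\imath$ if $i\ne j$. For a type $\mu$ with $d(\mu)=d(\nu)-1$ put
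\[
m(\nu,\mu)=\frac{\gamma(\mu)}{\gamma(\nu)}\sum_{\substack{\beta\text{ tangent}\\ \kappa(\nu s_\beta)=\mu}}p^{\,n(\nu s_\beta)}\,\langle\psi(\nu),\beta^\vee\rangle ,
\]
and put $m(\nu,\mu)=0$ for all other $\mu$. The elements $\nu s_\beta$ in the sum are tight, because $d(\mu)\le\ell(\nu s_\beta)<\ell(\nu)$. Every term is positive, by the definition of a tangent root.

\begin{theorem}\label{pieri}
In $\Rc$ we have $(\lambda_1-h(\nu))P_\nu=\sum_\mu m(\nu,\mu)P_\mu$. In particular
\[
\lambda_1\,[\Vc_\nu]=\sum_\mu m(\nu,\mu)\,[\Vc_\mu].
\]
\end{theorem}
\begin{proof}
Apply (S3) with $w=\nu$ and $a=\psi(\nu)$, substitute \eqref{sub}, and push down. By \eqref{hasse} the result is
\[
(\lambda_1-h(\nu))\,G_\nu=\sum_\beta\langle\psi(\nu),\beta^\vee\rangle\,G_{\nu s_\beta}.
\]
The sum is over the $\beta>0$ with $\ell(\nu s_\beta)=\ell(\nu)-1$. These are inversions of $\nu$, hence tangent. Theorem \ref{push} finishes the proof.
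\end{proof}

\subsection{Arbitrary products}
A \emph{chain} of length $r\ge0$ is a sequence of types $C=(\nu_0,\dots,\nu_r)$ whose weight $m(C)=\prod_{j=1}^rm(\nu_{j-1},\nu_j)$ is non-zero. By Lemma \ref{final}, $h$ strictly decreases along a chain. For $f\in\Rc$ we can therefore form the divided difference
\[
f[C]=\sum_{k=0}^r\frac{f(\nu_k)}{\prod_{j\ne k}(h(\nu_k)-h(\nu_j))}.
\]

\begin{theorem}\label{mult}
i) For all types $\nu$ and $\eta$,
\[
P_\nu(\eta)=\eu(\eta)\sum_C\frac{m(C)}{\prod_{j<r}(h(\eta)-h(\nu_j))},
\]
where $C=(\nu_0,\dots,\nu_r)$ runs over the chains from $\nu$ to $\eta$. All terms have the same sign.

ii) If $f\in K[\lambda]$ is homogeneous of degree $r$, then in the tautological ring
\[
f\cdot[\Vc_\nu]=\sum_Cm(C)\,f[C]\,[\Vc_{\nu_r}],
\]
where $C$ runs over the chains of length $r$ starting at $\nu$.

iii) For all types $\mu$ and $\nu$, with $r=c(\mu)$ and the same chains,
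\[
[\Vc_\mu]\cdot[\Vc_\nu]=\sum_Cm(C)\,P_\mu[C]\,[\Vc_{\nu_r}].
\]
\end{theorem}
\begin{proof}
We prove i) by induction on $d(\nu)$. It holds for $\eta=\nu$. If $\eta\ne\nu$ and $h(\eta)\ge h(\nu)$, then both sides vanish, by Theorem \ref{interp} iii). Otherwise evaluate Theorem \ref{pieri} at $\eta$, divide by $h(\eta)-h(\nu)$, and use the induction hypothesis. The terms have the same sign because all the chains have length $d(\nu)-d(\eta)$.

Let $1_\eta\in\Rc$ be the characteristic function of $\eta$ and write $1_\eta=\sum_\mu b_\mu P_\mu$. By i), the matrix $(P_\nu(\eta))$ is triangular for the partial order defined by chains, and so is its inverse. Hence $b_\eta=1/\eu(\eta)$, and $b_\mu=0$ unless there is a chain from $\eta$ to $\mu$. From $(\lambda_1-h(\eta))1_\eta=0$ and Theorem \ref{pieri} we get
\[
(h(\eta)-h(\mu))\,b_\mu=\sum_{\mu'}b_{\mu'}\,m(\mu',\mu).
\]
Solving this recursion gives
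\[
1_\eta=\frac1{\eu(\eta)}\sum_{C=(\eta,\nu_1,\dots,\nu_s)}\frac{m(C)}{\prod_{j=1}^s(h(\eta)-h(\nu_j))}\,P_{\nu_s}.
\]
For any $f\in\Rc$, insert this and i) into $fP_\nu=\sum_\eta f(\eta)P_\nu(\eta)1_\eta$ and join the two chains at $\eta$. The result is
\[
fP_\nu=\sum_{C=(\nu,\nu_1,\dots,\nu_s)}m(C)\,f[C]\,P_{\nu_s},
\]
summed over chains of all lengths. If $f\in\Rc_{\le r}$, the left side lies in $\Rc_{\le c(\nu)+r}$, so the terms with $s>r$ add up to zero. Taking classes in degree $c(\nu)+r$ gives ii), and with $f=P_\mu$ it gives iii).
\end{proof}

When $\nu$ is the ordinary type, ii) expands an arbitrary tautological class in E-O classes. It thus inverts the formulas of \cite{EG}.

\section{Tautological rings}\label{sec:det}

In this section $p$ is an indeterminate. Let $\Delta_c$ be the determinant of the matrix expressing the E-O classes of codimension $c$ in the square-free monomials of degree $c$. By \cite[Thm.\ 13.1]{EG} the matrix has entries in $\ZZ[p]$ and $\Delta_c(0)=\pm1$. At a prime, $|\Delta_c|$ is the index of the lattice spanned by these classes in the degree $c$ part of the ring generated over $\ZZ$ by the $\lambda_i$. For $k\ge1$ put
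\[
o_k(\nu)=\prod_{O:\ r_O\ge k}(1-q_O^k),\qquad
o_k=\begin{cases}1-p^k&\text{if }k\in\{2,4,\dots,2g\},\\1&\text{otherwise,}\end{cases}
\]
where $O$ runs over the orbits of words of $\nu$.

\begin{theorem}\label{det}
For $0\le c\le N$ we have
\[
\Delta_c=\pm\prod_{\nu:\ c(\nu)<c}\ \ \prod_{k\,\mid\,c-c(\nu)}\frac{o_k(\nu)}{o_k}.
\]
\end{theorem}

We prove this by filtering the Koszul complex of the relations of $\Rc$, with one graded piece for each type.

\subsection{Determinants of complexes}
Let $\Oc=\QQ[p,p^{-1}]$, a principal ideal domain. For a finitely generated torsion module $T$ let $|T|$ be the product of its elementary divisors. Let $C$ be a bounded complex of finitely generated $\Oc$-modules with $H_i(C)$ torsion for $i\ne0$, and let $\mathbf b$ be a basis of $H_0(C)\otimes K$. Put
\[
\rho(C,\mathbf b)=\det(\mathbf b)\prod_i|H_i(C)_{\rm tors}|^{(-1)^i}\in K^\times/\Oc^\times,
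\]
where $\det(\mathbf b)$ is taken with respect to a basis of $H_0(C)$ modulo torsion. This is the coordinate of $\bigwedge\mathbf b$ in the determinant of $C$. So $\rho$ is multiplicative in exact triangles $C'\to C\to C''$ of such complexes, when $\mathbf b$ consists of $\mathbf b'$ and a lift of $\mathbf b''$ \cite{KM}.

\begin{lemma}\label{koszul}
Let $\Lambda$ be a positively graded polynomial ring over $\Oc$. Let $(f_i)$ be a regular sequence of forms of degrees $d_i>0$ such that $R=\Lambda/(f_i)$ is $\Oc$-free, and let $a_i\in\Oc$ be non-zero. If $C$ is the degree $c$ part of the Koszul complex of $(a_if_i)$ and $\mathbf b$ is a basis of $R_c$, then
\[
\rho(C,\mathbf b)=\prod_ia_i^{\,\sum_{j\ge1}\rk R_{c-jd_i}}.
\]
\end{lemma}
\begin{proof}
Multiplying the $i$th exterior generator by $a_i$ embeds $C$ in the corresponding complex for $(f_i)$, which has $\rho=1$. So the exponent of $a_i$ is minus the alternating sum of the ranks of the summands involving the $i$th generator. This is the rank of $\Lambda/(f_l)_{l\ne i}$ in degree $c-d_i$, which equals $\sum_{j\ge1}\rk R_{c-jd_i}$.
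\end{proof}

\subsection{Profiles}
A \emph{pattern} is a finite sequence of signs, and $\bar v$ denotes the negative of a pattern $v$. An \emph{$n$-profile} is a function $r$ from patterns of length $n$ to non-negative integers, with sum $2g$ and $r(\bar v)=r(v)$, such that
\[
r(v{+})+r(v{-})=r({+}v)+r({-}v)
\]
for all $v$ of length $n-1$. These common values form an $(n-1)$-profile $r'$, and we call $r$ an \emph{extension} of $r'$. There is a single $1$-profile. A type defines an $n$-profile by counting the beginnings of its words.

Every $2g$-profile comes from exactly one type. To see this, let $s_n$ be the size of the support of its truncation to length $n$. Then $1=s_0\le\dots\le s_{2g}\le2g$, so $s_n=s_{n-1}$ for some $n\le2g$. Each pattern of length $n-1$ in the support then has only one continuation, and hence so does each longer one. Thus $s_{2g}=s_{2g-1}$, and deleting the first sign and deleting the last sign are both bijections between the two supports. So the patterns continue uniquely to periodic words, and these form the type.

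For an $n$-profile $r$ let $\Lambda_r$ be the graded polynomial ring over $\Oc[t]$, with $\deg t=1$, on the coefficients of monic polynomials $Q_v$ of degree $r(v)$. We require the roots of $Q_{\bar v}$ to be the negatives of those of $Q_v$, and we give the roots degree $1$. Let $Q^\pm$ be the monic polynomial with roots $px\mp t$, where $x$ runs over the roots of $Q$. For $n\ge1$ define two finite flat homomorphisms $\iota,\phi\colon\Lambda_{r'}\to\Lambda_r$ by
\[
\iota(Q_v)=Q_{v+}\,Q_{v-},\qquad\phi(Q_v)=Q^+_{+v}\,Q^-_{-v}.
\]
Let $\Kc(r)$ be the Koszul complex over $\Lambda_r$ of the elements $\iota(f)-\phi(f)$, where $f$ runs over the variables of $\Lambda_{r'}$ over $\Oc[t]$.

For $n\ge2$ let $u_r\in\Lambda_r$ be the product of the differences $(px-t)-(px'+t)$. Here $v$ runs over the patterns of length $n-2$, $x$ over the roots of $Q_{+v-}$, and $x'$ over the roots of $Q_{-v+}$, and the pairs $(x,x')$ and $(-x',-x)$ are counted as one.

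\begin{lemma}\label{filter}
Let $r$ be an $n$-profile with $n\ge1$. Its extensions can be ordered as $r_1,r_2,\dots$ in such a way that, up to quasi-isomorphism, $\Kc(r)$ has an increasing filtration whose $j$th quotient is $\Kc(r_j)$ with degrees raised by $\deg u_{r_j}$. The homomorphism $H_0\Kc(r)\to H_0\Kc(r_j)$ induced by $\iota$ kills the classes coming from step $j-1$, and on the $j$th quotient it is multiplication by $\pm u_{r_j}$.
\end{lemma}
\begin{proof}
Put $S=\Lambda_r\otimes_{\Oc[t]}\Lambda_r$, and let $B$ be its quotient by the elements $\phi(f)\otimes1-1\otimes\iota(f)$. By flatness they form a regular sequence. Hence $\Kc(r)$ represents $B\otimes^L_S\Lambda_r$.

The ring $B$ parametrises pairs of factorisations
\[
Q^+_{+v}Q^-_{-v}=Q_{v+}Q_{v-},
\]
with the left side taken from the first copy of $\Lambda_r$ and the right side from the second. It is a tensor product over the pairs $\{v,\bar v\}$ of length $n-1$. Each factor is, after extension of scalars, the rational equivariant cohomology of a variety of pairs $(U,U')$ of subspaces of a complex vector space $V$. The Chern roots of $U$ and $U'$ are the roots of $Q^+_{+v}$ and $Q_{v-}$. The group is $\mathrm{GL}(V)$, except that for empty $v$ it is $\Sp(V)$ and the subspaces are Lagrangian.

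The orbits are distinguished by $\dim U\cap U'$, so a choice of orbit in every factor is the same as an extension $r_j$ of $r$. The equivariant cohomology of this product of orbits is $\Lambda_{r_j}$, where
\[
U\cap U',\quad U/(U\cap U'),\quad U'/(U\cap U'),\quad V/(U+U')
\]
have as Chern roots the roots of $Q^+_{+v-}$, $Q^+_{+v+}$, $Q^-_{-v-}$, $Q^-_{-v+}$. The two copies of $\Lambda_r$ act on it through $\iota$ and $\phi$. The normal bundle of an orbit is $\operatorname{Hom}(U\cap U',V/(U+U'))$, or $\operatorname{Sym}^2(U\cap U')^\vee$ in the symplectic case. So its total Euler class is $\pm u_{r_j}$.

Order the $r_j$ by increasing dimension of the orbit. All cohomology is in even degrees, so the Gysin sequences are short exact. They filter $B$ by ideals $B_j$ with $B_j/B_{j-1}\cong\Lambda_{r_j}$, up to the shift in degree. Restriction to the $j$th orbit kills $B_{j-1}$ and multiplies $B_j/B_{j-1}$ by the Euler class. Finally tensor over $S$ with the Koszul resolution of the diagonal $\Lambda_r$. This takes $\Lambda_{r_j}$ to $\Kc(r_j)$.
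\end{proof}

\begin{proof}[Proof of Theorem \ref{det}]
Let $\Kc$ be the complex of the $1$-profile. It is the Koszul complex of the homogenised generators of $J$. So $H_0\Kc\otimes K$ becomes $\Rc$ at $t=1$ and the tautological ring at $t=0$. Applying Lemma \ref{filter} repeatedly, we write $\Kc$ as an iterated extension of the complexes $\Kc(\nu)$ of the $2g$-profiles of the types $\nu$, with shifts in degree.

For such a profile $\iota$ is an isomorphism. At $t=0$, the map $\phi\iota^{-1}$ acts on the variables of degree $k$ as $p^k$ times a signed permutation, with one cycle for each orbit $O$ with $r_O\ge k$. The product of the coefficients around that cycle is $q_O^k$. So $1-\phi\iota^{-1}$ has determinant $o_k(\nu)\ne0$ on these variables. In particular the only homology of $\Kc(\nu)\otimes K$ is $H_0=K[t]$. At its unique point with $t=1$, the roots of $Q_v$ are the values of the words of $\nu$ beginning with $v$.

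Choose a homogeneous $b_\nu\in H_0\Kc\otimes K$ lifting the element $1$ of the graded piece of $\nu$. By Lemma \ref{filter}, the matrix of values $b_\nu(\mu)$ at $t=1$ is triangular for the order of the filtration. Up to sign, $b_\nu(\nu)$ is the product of the values of the $u_r$ over the profiles $r$ of $\nu$.

The factors of this product are the $\chi_{\theta i}-\chi_{\theta j}$ for the roots $\alpha_{ij}$ such that the futures of $i$ and $j$ begin with ${+}v{-}$ and ${-}v{+}$ for some $v$. (Such a $v$ has two continuations, so its length $l$ is at most $2g-2$.) The map $\alpha_{ij}\mapsto\beta=-\theta^{l+1}\alpha_{ij}$ is a bijection from these roots to the normal roots, and $\beta(\chi)=-p^l(\chi_{\theta i}-\chi_{\theta j})$. Hence $b_\nu$ has degree $c(\nu)$, and $b_\nu(\nu)/\eu(\nu)\in\Oc^\times$.

Now evaluate the $b_\nu$ and the $P_\nu$ with $c(\nu)\le c$ at the types of codimension at most $c$. We get two triangular matrices whose determinants agree up to a unit. So the two families are bases of $\Rc_{\le c}$ whose transition matrix has determinant in $\Oc^\times$. This holds for every $c$. Therefore $\Delta_c$ equals, up to a unit, the determinant of the basis $\mathbf b$ formed by the $b_\nu|_{t=0}$ with $c(\nu)=c$.

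Let $C$ be the degree $c$ part of $\Kc|_{t=0}$, the Koszul complex of the elements $(1-p^{2i})e_i(x_1^2,\dots,x_g^2)$. The rank of the tautological ring in each degree is the number of types of that codimension. So Lemma \ref{koszul} gives
\[
\rho(C,\mathbf b)=\Delta_c\prod_{c(\nu)<c}\ \prod_{k\mid c-c(\nu)}o_k .
\]
We can also compute $\rho(C,\mathbf b)$ from the filtration. After putting $1-\phi\iota^{-1}$ in Smith normal form, Lemma \ref{koszul} applies to $\Kc(\nu)|_{t=0}$ with $R=\Oc$. This gives
\[
\rho(C,\mathbf b)=\prod_{c(\nu)<c}\ \prod_{k\mid c-c(\nu)}o_k(\nu).
\]
The theorem follows up to a factor in $\Oc^\times=\QQ^\times p^{\ZZ}$. Both sides are $\pm1$ at $p=0$, so this factor is $\pm1$.
\end{proof}

\begin{corollary}
Let $g\ge2$ and $D=\prod_{i=1}^g(p^{2i}-1)$. The E-O classes form a basis of the tautological ring over a localisation of $\ZZ[p]$ if and only if $D$ is invertible in it. In particular all structure constants lie in $\ZZ[p,1/D]$.
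\end{corollary}
\begin{proof}
We show that $\prod_c\Delta_c$ and $D$ have the same irreducible factors. If $\#O=2n$ and $k\le r_O$, then $nk\le g$, so $1-q_O^k$ divides $D$.

Conversely, the locus of $p$-rank $0$ has class $\prod_{i=1}^g(p^i-1)\lambda_g$ \cite[Thm.\ 12.4]{EG}. This accounts for the cyclotomic polynomials $\Phi_n$ with $n\le g$. The remaining factors of $D$ have the form $\Phi_{2i}$ with $2\le i\le g$. The generic type of $p$-rank $g-i$ has codimension $i$ and contains the word with period $+^i-^i$. It contributes $1+p^i$ to $\Delta_{i+1}$. No $o_k$ with $k\le i+1$ is divisible by $\Phi_{2i}$, so $\Phi_{2i}$ divides $\Delta_{i+1}$.
\end{proof}

\section{Appendix $g=3$}

We label the strata by the Young diagrams of \cite{EG} and list one period from each orbit of words.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{cccc}
Y&\nu&\text{words}&\{\chi_1,\chi_2,\chi_3\}\\\hline
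\emptyset&[456]&(+)^3&\frac1{p-1},\ \frac1{p-1},\ \frac1{p-1}\\
\{1\}&[356]&(+)^2({+}{-})&\frac1{p-1},\ \frac1{p-1},\ \frac1{p+1}\\
\{2\}&[246]&(+)({+}{+}{-}{-})&\frac1{p-1},\ \frac{p+1}{p^2+1},\ \frac{p-1}{p^2+1}\\
\{1,2\}&[236]&(+)({+}{-})^2&\frac1{p-1},\ \frac1{p+1},\ \frac1{p+1}\\
\{3\}&[145]&({+}{+}{+}{-}{-}{-})&\frac{p^2+p+1}{p^3+1},\ \frac{p^2+p-1}{p^3+1},\ \frac{p^2-p-1}{p^3+1}\\
\{1,3\}&[135]&({+}{+}{-})&\frac{p^2+p-1}{p^3-1},\ \frac{p^2-p+1}{p^3-1},\ \frac{p^2-p-1}{p^3-1}\\
\{2,3\}&[124]&({+}{-})({+}{+}{-}{-})&\frac1{p+1},\ \frac{p+1}{p^2+1},\ \frac{p-1}{p^2+1}\\
\{1,2,3\}&[123]&({+}{-})^3&\frac1{p+1},\ \frac1{p+1},\ \frac1{p+1}
\end{array}
\]

For $\nu=[145]$ the tangent roots are $2x_2$, $x_2+x_3$ and $2x_3$. The corresponding elements $\nu s_\beta$ are $[135]$, $[123]$ and $[142]$. The first and the last have type $\{1,3\}$, with $n=0$ and $n=2$. Hence
\[
m(\{3\},\{1,3\})=\frac{p^2-p-1}{p^3+1}+p^2\,\frac{p^2+p-1}{p^3+1}=\frac{p^3-1}{p^2-p+1}.
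\]

The only chain of length $3$ starting at $\{1,2\}$ is $C=(\{1,2\},\{1,3\},\{2,3\},\{1,2,3\})$, and
\[
m(C)=\frac2{p^2-1}\cdot\frac2{p^3-1}\cdot\frac{(p-1)(p^3+1)}{p^2+1}.
\]
Take $p=2$. Along $C$ the function $h$ takes the values $\frac53,\frac97,\frac{17}{15},1$, and $P_{\{1,2\}}$ takes the values $-\frac8{27},-\frac{120}{343},-\frac{56}{75},-\frac{32}{27}$. Theorem \ref{mult} gives the structure constant $\frac{12}{35}\cdot(-\frac{10}3)=-\frac87$. This agrees with the identity
\[
[\Vc_{\{1,2\}}]^2=-\frac{4p}{p^2+p+1}\,[\Vc_{\{1,2,3\}}],
\]
which follows from the table of classes in \cite{EG}.

\end{document}
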